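\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ep}{\varepsilon}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fS}{\mathfrak S}
\newcommand{\sE}{\mathcal E}
\newcommand{\sT}{\mathcal T}
\newcommand{\sU}{\mathcal U}
\newcommand{\bone}{\mathbf 1}
\allowdisplaybreaks

\begin{document}

\title[Convergence to the endemic equilibrium]{Convergence to the endemic equilibrium in epidemic models with varying infectivity and waning immunity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper studies the long time behaviour of the integral equations which describe large populations with infection-age dependent infectivity and waning immunity. Consider first a homogeneous population in which susceptibility returns gradually after recovery, along a concave curve. We prove that for a general infectivity profile and every $R_0>1$, all non-trivial solutions converge to the endemic equilibrium, provided that waning is slow compared with the course of an infection. This establishes in that regime a conjecture of Forien, Pang, Pardoux and Zotsa-Ngoufack, on a model which goes back to Kermack and McKendrick. We also show that the statement is false without the separation of time scales.

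The proof uses a new transport cost between the current and the stationary distributions of the time since recovery. We then treat a multipatch-multigroup model in which immune periods have a non-increasing hazard rate. There we obtain convergence for every irreducible contact structure, under a bound on the speed of waning which does not depend on the number of patches.
\end{abstract}

\maketitle

\section{Introduction}

In the 1927 model of Kermack and McKendrick \cite{KM27}, the infectivity of an individual depends on the time since infection. Forien, Pang and Pardoux derived that model from an individual based stochastic epidemic \cite{FPP1}. In \cite{FPP2} they extended this law of large numbers to populations divided into patches and groups. In these works immunity is permanent, so the epidemic ends after one outbreak.

In 1932, Kermack and McKendrick \cite{KM32} turned to the problem of endemicity, and let susceptibility return gradually as a function of the time since recovery. Forien, Pang, Pardoux and Zotsa-Ngoufack \cite{FPPZ} obtained a general closed population version of this model as a law of large numbers limit, with the coupling method which is also used in \cite{FPP2}. They identified the endemic threshold and the endemic equilibrium. They conjectured that above the threshold, under appropriate assumptions, every solution which starts with a non-zero force of infection converges to that equilibrium.

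Finding the assumptions is part of the problem, because such models can oscillate. An immune period of fixed length can destabilize the equilibrium \cite{HSD,TY}, and so can the shape of the infectivity profile \cite{DM}. Numerical results show that a stable equilibrium may even coexist with a stable cycle \cite{SCC}. Global convergence with a general infectivity profile is known when immunity is permanent and susceptibles are supplied by births \cite{MMW}, also with several groups \cite{GLS,LSW}. With loss of immunity, Thieme and Yang \cite{TY} give stability conditions for constant infectivity and an exponential infectious period, and Nakata et al.\ \cite{Nak} review and improve sufficient conditions for SIRS models. Gu\'erin and Zotsa-Ngoufack \cite{GZ} prove local stability under a spectral hypothesis. See also \cite{Inaba,Breda,EB} for thresholds and equilibria, and \cite{GC} for Markov SIRS models on networks. We know of no global convergence theorem which allows both gradual waning and a general infectivity profile.

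The present paper contains two main results. The first, Theorem \ref{thm1}, proves the conjectured convergence when susceptibility is a concave function of the time since recovery and waning is slow on the time scale of one infection. The reproduction number $R_0>1$ and the shape of the infectivity are arbitrary. The linear and exponential waning curves of \cite{EB} are included. Slow waning is the relevant regime for acute infections. It is also a singular one: solutions can go through brief outbreaks separated by long troughs of exponentially small incidence, and oscillations near the equilibrium are only weakly damped. Proposition \ref{periodic} shows that the condition of slow waning cannot be removed.

The main new tool is a transport cost $V$ between the distribution of the time since recovery and its stationary counterpart. Concavity controls the effect of ageing on $V$, and an identity of Hardy type controls the effect of reinfections (Lemma \ref{lemV}). This is enough once the mean susceptibility is close to its equilibrium value. To get there, we show that in the limit of infinitely slow waning an outbreak does not increase the amplitude of an oscillation, while a trough strictly decreases it (Proposition \ref{damp}). Transport costs of a different form were used for linear age-structured equations in \cite{FP}. The decomposition into outbreaks and troughs is familiar from the slow--fast analysis of compartmental ODEs, see \cite{JKPS}.

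The second result, Theorem \ref{thm2}, concerns the multipatch-multigroup model of \cite{FPP2}, with infection at distance and without migration. We add to it an immune period with a non-increasing hazard rate. We prove convergence whenever $R_0>1$ and the speed of waning is below a threshold. That threshold depends only on the disease and on a bound for the total contact rate. The proof rests on an inequality for a single patch and group subject to an arbitrary bounded force of infection. It uses the function $z-1-\log z$ and the weighting of the groups from \cite{MMW,GLS,LSW}, as well as a convexity argument of Zames and Falb \cite{ZF}.

We do not compute the thresholds, and the one in Theorem \ref{thm1} is obtained by compactness. Random gradual waning curves, gradual waning on a general network, and migration are not covered.

The paper is organized as follows. Section \ref{sec2} treats the homogeneous model. Section \ref{sec3} describes the multipatch-multigroup model and states the result, which is proved in Section \ref{sec4}. The Appendix contains a persistence lemma used for both models, and the construction of periodic solutions.

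\section{The homogeneous model}\label{sec2}

\subsection{Model and results}

Each infection comes with an independent copy of a pair $(\lambda,\eta)$. The c\`adl\`ag function $\lambda$ is the infectivity, and $\eta$ is the duration of the infected period, which may include a latent phase. We write $f$ for the law of $\eta$, and
\[
F^c(t)=\P(\eta>t),\quad m=\E[\eta],\quad \bar\lambda(t)=\E[\lambda(t)],\quad R_0=\int_0^\infty\bar\lambda(t)dt,\quad g=\bar\lambda/R_0 .
\]

\begin{assumption}\label{A1}
There is a constant $\lambda^*$ with $0\le\lambda(t)\le\lambda^*\bone_{0\le t<\eta}$. Moreover $\int\bar\lambda>0$ and $\E[\eta^2]<\infty$.
\end{assumption}

In particular $g$ is bounded by a multiple of $F^c$, and $f$, $F^c$, $g$ have finite first moments. An individual who recovered $t$ units of time ago has susceptibility $\gamma(\ep t)$, where $\ep>0$ is the speed of waning.

\begin{assumption}\label{A2}
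The function $\gamma$ vanishes on $(-\infty,0]$. On $[0,\infty)$ it is non-decreasing, concave and Lipschitz, and $\gamma(\infty)=1$.
\end{assumption}

The initial state is given by a random pair $(\lambda_0,\eta_0)$. Here $\eta_0\in[-\infty,\infty)$ is the end of the last infected period begun before time $0$, with $\eta_0=-\infty$ for an individual who has never been infected. The residual infectivity satisfies $0\le\lambda_0(t)\le\lambda^*\bone_{t<\eta_0}$, and $\bar\lambda^0(t)=\E[\lambda_0(t)]$. The mean susceptibility $\fS$, the force of infection $\fF$ and the incidence $J=\fS\fF$ solve
\begin{align}
\fF(t)&=\bar\lambda^0(t)+\int_0^t\bar\lambda(t-r)J(r)dr,\label{eqF}\\
\fS(t)&=\E\big[\gamma(\ep(t-\eta_0))\Pi(\eta_0,t)\big]+\int_0^t\E\big[\gamma(\ep(t-r-\eta))\Pi(r+\eta,t)\big]J(r)dr,\label{eqS}
\end{align}
where $\Pi(r,t)=\exp(-\int_0^t\gamma(\ep(t'-r))\fF(t')dt')$. It is proved in \cite[Section 3]{FPPZ} that this system has a unique non-negative c\`adl\`ag solution, that this solution is the large population limit of the stochastic model, and that
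\begin{equation}\label{mass}
\E[\Pi(\eta_0,t)]+\int_0^t\E[\Pi(r+\eta,t)]J(r)dr=1 .
\end{equation}
Since $\Pi(r,t)=1$ for $r\ge t$, it follows that
\begin{equation}\label{bounds}
\fS\le1,\qquad \fF\le\lambda^*,\qquad -\fF\fS\le\fS'\le\ep\gamma'(0),
\end{equation}
where $\gamma'$ is the right derivative. Subtract \eqref{eqS} from \eqref{mass}, and distinguish whether the infected period ends before or after $t-T$. This gives, for $t\ge2T$,
\begin{equation}\label{refill}
1-\fS(t)\le\int_{t-2T}^tJ(r)dr+1-\gamma(\ep T)+\lambda^*\int_T^\infty F^c(a)da+\P(\eta_0>t-T).
\end{equation}

When $R_0>1$, the endemic equilibrium is $\fS^*=1/R_0$, $\fF^*=\ep\Lambda$, where $\Lambda$ solves
\begin{equation}\label{eqL}
\ep m\Lambda+\Lambda\int_0^\infty\exp\Big(-\Lambda\int_0^a\gamma\Big)da=R_0 .
\end{equation}
The change of variable $y=\Lambda\int_0^a\gamma$ shows that the second term is non-decreasing in $\Lambda$. It tends to $1$ as $\Lambda\to0$ and to $\infty$ as $\Lambda\to\infty$. Hence $\Lambda$ is unique, and it stays in a compact subset of $(0,\infty)$ for $\ep\le1$.

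\begin{theorem}\label{thm1}
Let Assumptions \ref{A1} and \ref{A2} hold, and let $R_0>1$. There exists $\ep_0>0$, which depends only on $\gamma$, $\lambda^*$ and the law of $(\lambda,\eta)$, with the following property. If $\ep\le\ep_0$, then for every initial condition with $\fS(0)>0$ and $\int_0^\infty\bar\lambda^0>0$,
\[
(\fS(t),\fF(t))\to(\fS^*,\fF^*)\quad\text{as }t\to\infty .
\]
\end{theorem}

\begin{remark}
The condition $\gamma(\infty)=1$ is a normalization. If $\gamma(\infty)=\gamma_*\in(0,1)$, we replace $(\gamma,\lambda,\lambda_0)$ by $(\gamma/\gamma_*,\gamma_*\lambda,\gamma_*\lambda_0)$, and the threshold becomes $\gamma_*R_0>1$.
\end{remark}

The next result is proved in the Appendix.

\begin{prop}\label{periodic}
Let $\gamma$ satisfy Assumption \ref{A2} and let $\eta=1$. For every large enough $\ep$ there are a bounded deterministic infectivity function with $R_0>1$ and an initial condition such that $\fF$ is positive, periodic and not constant.
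\end{prop}

\subsection{Reduction to entire solutions}

An \emph{entire solution} is a pair of positive continuous functions $(\fS,\fF)$ on $\R$ with $\inf_\R J>0$, which satisfies \eqref{eqF}--\eqref{refill} with $\int_0^t$ replaced by $\int_{-\infty}^t$ (also in $\Pi$) and without the terms containing $(\lambda_0,\eta_0)$.

\begin{lemma}\label{reduce}
For a given $\ep$, the conclusion of Theorem \ref{thm1} holds if the equilibrium is the only entire solution.
\end{lemma}

\begin{proof}
By \eqref{bounds}, \eqref{refill} and Lemma \ref{persist}, $\liminf_{t\to\infty}J(t)>0$. The functions $\fS$ and $\fF-\bar\lambda^0$ are bounded and uniformly continuous, and $\bar\lambda^0(t)\to0$. So every sequence of shifts $(\fS,\fF)(t_k+\cdot)$ with $t_k\to\infty$ has a locally uniformly convergent subsequence. Since $\fF$ is eventually bounded below, $\Pi(r,t)\to0$ as $t\to\infty$, and for large $r$ the quantity $\E[\Pi(r+\eta,t)]$ is bounded by an integrable function of $t-r$. By dominated convergence, the limit is an entire solution.
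\end{proof}

We now fix an entire solution, with $\ep\le1$. The positive constants $c,C$ may change from line to line. They depend neither on $\ep$ nor on the solution. We use the normalized quantities
\[
s=\fS/\fS^*,\qquad u=\fF/\fF^*,\qquad j=us,\qquad h=\Lambda\gamma .
\]
These functions of time are uniformly continuous, and
\begin{equation}\label{basic}
u=g*j,\qquad s\le R_0,\qquad \ep u+\ep j\le C.
\end{equation}
Let $a$ denote $\ep$ times the time since recovery. Up to a constant factor, the density of $a$ in the population is
\[
n(t,a)=(f*j)\Big(t-\frac a\ep\Big)\exp\Big(-\int_0^ah(a')\,u\Big(t-\frac{a-a'}\ep\Big)da'\Big).
\]
We set $X(t,a)=\int_a^\infty n(t,a')da'$ and $Y(t,a)=\int_a^\infty h(a')n(t,a')da'$. Then \eqref{eqS} and \eqref{mass} give
\begin{equation}\label{XY}
s=Y(t,0)=\int_0^\infty h'X\,da,\qquad \ep^{-1}\partial_tX=n-uY,\qquad X(t,0)+\ep F^c*j=\bar X,
\end{equation}
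where $\bar X=R_0/\Lambda$. Consequently
\begin{equation}\label{ds}
\ep^{-1}s'=\varrho-uw,\qquad\text{where}\quad \varrho=\int_0^\infty h'n\,da,\quad w=\int_0^\infty h^2n\,da .
\end{equation}
We have $0\le\varrho\le C$ and $s^2/\bar X\le w\le\Lambda s$.

At equilibrium the density is $n^*(a)=\exp(-\int_0^ah)$, with tail $X^*(a)=\int_a^\infty n^*$. Both $\varrho$ and $w$ are then equal to a constant $\kappa\ge1/\bar X$. We write
\begin{equation}\label{x0}
x(t,a)=X(t,a)-X^*(a),\qquad x_0(t)=x(t,0)=-\ep F^c*(j-1)(t).
\end{equation}

\subsection{The new idea}

The formulas for $n^*$ and $X^*$ make sense for $a<0$, where $h=0$. Thus $X^*$ is a decreasing bijection from $\R$ to $(0,\infty)$. Let $b$ be its inverse, and define
\[
D(a,X)=\int_{X^*(a)}^X(a-b(\xi))d\xi,\qquad V(t)=\int_0^\infty h'(a)D(a,X(t,a))da .
\]
Since $\partial_X^2D=1/n^*(b(X))\ge1$, we have $D(a,X)\ge\frac12(X-X^*(a))^2$. The functional $V$ measures the cost of the monotone matching between $n(t,\cdot)$ and $n^*$.

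For $\xi\in(0,\bar X)$, let $p^*(\xi)=h(b(\xi))$. Let $p(\xi)=h(a)$ if $\xi=X(t,a)$, and $p(\xi)=0$ if $\xi>X(t,0)$. These two functions are non-increasing, and
\[
\int p=s,\qquad\int p^*=1,\qquad\int p^2=w,\qquad\int(p^*)^2=\kappa .
\]
Let $\mu=-dh'$. By concavity this is a non-negative measure on $(0,\infty)$, of mass $h'(0)$. We put
\[
\Delta_1=\int x^2d\mu,\qquad \Delta_2=\int_0^{\bar X}p\,(p-p^*)^2d\xi .
\]

\begin{lemma}\label{lemV}
The function $V$ is bounded and Lipschitz, and
\[
\ep^{-1}V'\le (s-1)+\frac u2(1-s^2)-\frac12\Delta_1-c\,u\Delta_2+Cx_0^2 .
\]
\end{lemma}

\begin{proof}
Since $u$ and $j$ are bounded above and below, $n(t,a)$ lies between two exponentially decaying functions of $a$, uniformly in $t$. Hence $b_a:=b(X(t,a))$ grows at most linearly in $a$, and $D(a,X(t,a))$ is bounded. This gives the first claim, and justifies the differentiation and the integrations by parts below. By \eqref{XY},
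\[
\ep^{-1}V'=\mathcal A+u\mathcal B,\qquad \mathcal A=\int_0^\infty h'(a)(a-b_a)n\,da,\qquad \mathcal B=-\int_0^\infty h'(a)(a-b_a)Y\,da .
\]

We first consider the ageing term $\mathcal A$. We have $\frac d{da}D(a,X(t,a))=x-(a-b_a)n$ and $\int h'x\,da=s-1$. Therefore
\[
\mathcal A=s-1+h'(0)D(0,X(t,0))-\int D(a,X(t,a))\mu(da).
\]
The function $b$ is integrable near $0$ and Lipschitz away from $0$, so $D(0,X(t,0))\le Cx_0^2$. Thus $\mathcal A\le s-1+Cx_0^2-\frac12\Delta_1$.

We turn to the reinfection term $\mathcal B$. In the rest of this proof, primes denote derivatives in $a$. Let
\[
z(a)=n^*(b_a),\qquad Z(a)=\int_{b_a}^a(h(a)-h(a'))da' .
\]
Then $b_a'=n/z$, $z'=-h(b_a)n$, $Y'=-h(a)n$, and
\[
Z'=h'(a)(a-b_a)-(h(a)-h(b_a))\frac nz=h'(a)(a-b_a)+\frac{Y'-z'}z .
\]
An integration by parts gives
\begin{equation}\label{B}
\mathcal B=sZ(0)-\int_0^\infty hnZ\,da+\int_0^\infty\frac Yz(Y'-z')da .
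\end{equation}
Since $h$ is Lipschitz, $Z(a)\ge(h(a)-h(b_a))^2/(2h'(0))$. Hence $\int hnZ\,da\ge c\Delta_2$. For the last integral we use $z'\le0$ and the identity
\[
\frac Yz(Y'-z')=\Big(\frac{Y^2}{2z}-\frac z2\Big)'+\frac{z'}2\Big(\frac Yz-1\Big)^2 .
\]
We have $Y\le\Lambda X$ and $z=\int_{b_a}^\infty hn^*\ge h(b_a)X$, so $Y^2/z\to0$ as $a\to\infty$. Moreover $z(0)=e^{-Z(0)}$. Therefore \eqref{B} yields
\[
\mathcal B+c\Delta_2\le sZ(0)+\frac12e^{-Z(0)}-\frac{s^2}2e^{Z(0)} .
\]
The right hand side is a non-increasing function of $Z(0)$, because $2s\le e^{-Z}+s^2e^{Z}$ for all $Z$. Since $Z(0)\ge0$, it is at most $\frac12(1-s^2)$.
\end{proof}

The two dissipative terms control the coefficients in \eqref{ds}.

\begin{lemma}\label{lemmom}
We have $(\varrho-\kappa)^2\le C(\Delta_1+x_0^2)$ and $(w-\kappa)^2\le C(\Delta_2+(s-1)^2)$.
\end{lemma}

\begin{proof}
The first bound follows from $\varrho-\kappa=h'(0)x_0-\int x\,d\mu$.

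For the second, let $W^\pm=\int(p-p^*)^\pm$. Since $(p-p^*)^+\le p$, H\"older's inequality gives $(W^+)^3\le C\Delta_2$. Since $W^-=W^+-(s-1)$, we get $(W^-)^3\le C(\Delta_2+(s-1)^2)$.

Let $E=\{p<p^*/2\}$ and $\bar p=\sup_Ep^*\le\Lambda$, with $\bar p=0$ if $E$ is empty. By monotonicity, $p\le\bar p/2$ wherever $p^*<\bar p$. The set $\{\frac58\bar p\le p^*\le\frac34\bar p\}$ has measure at least $c\bar p$, because $h$ is Lipschitz and $n^*\ge c$ on $\{\gamma\le3/4\}$. Hence $W^-\ge c\bar p^2$. On $E$ we have $(p^*)^2\le2\bar p(p^*-p)$, and outside $E$ we have $p+p^*\le3p$. It follows that
\[
|w-\kappa|\le3\int p|p-p^*|+\int_E(p^*)^2\le3\sqrt{s\Delta_2}+2\bar pW^-\le C\sqrt{\Delta_2}+C(W^-)^{3/2}.\qedhere
\]
\end{proof}

\subsection{Damping of large oscillations}

From now on, $\Phi(z)=z-1-\log z$.

\begin{prop}\label{damp}
For every $\alpha>0$ and all small enough $\ep$, every entire solution satisfies $\sup_\R|s-1|\le\alpha$.
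\end{prop}

\begin{proof}
Let $g^c(a)=\int_a^\infty g$, and define
\[
\theta(t)=\ep t,\qquad M(t)=\ep\int_0^tu(r)dr,\qquad P(t)=\ep\int_0^\infty g^c(a)j(t-a)da .
\]
By \eqref{basic} and \eqref{ds},
\begin{equation}\label{dP}
0\le P\le C,\qquad dP=(s-1)dM,\qquad ds=\varrho\,d\theta-w\,dM .
\end{equation}

\emph{Step 1: a lower bound on $s$.} Suppose that $s\le1/2$ on $[t_1,t_2]$. Then $M(t_2)-M(t_1)\le C$ by \eqref{dP}. Since $ds\ge-\Lambda s\,dM$, we get $s(t_1)\le Cs(t_2)$. Hence, if $s(t_2)$ is smaller than a suitable constant, then $s<1/2$ on all of $(-\infty,t_2]$, and $M$ is bounded there. This contradicts $\inf u>0$. So $s\ge c$, and therefore also $w\ge c$.

\emph{Step 2: a bound on the growth.} We say that a time $t_1$ is \emph{active} if $\int_{t_1-1}^{t_1}j\ge\ep$. Let $A$ be such that $k_A:=\int_0^Ag>0$. Let $g_A=g\bone_{[0,A]}/k_A$, with tail $g_A^c$, and put $Q(t)=\int_0^Ag_A^c(a)\log j(t-a)da$. By Jensen's inequality and $k_A\,g_A*j\le u$,
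\[
Q'=\log j-g_A*\log j\ge\log(k_As).
\]
By Step 1 we have $j\ge c\,g*j$. So Lemma \ref{spread} gives constants $t_0$ and $c_A$ such that $j\ge c_A\ep$ on $[t_1+t_0,t_1+t_0+A]$ whenever $t_1$ is active. Moreover $j\le C/\ep$ everywhere, and $s\le R_0$. Therefore
\begin{equation}\label{growth}
\int_{t_1}^{t_2}\log(k_As)\,d\theta\le C_A\,\ep\log(2/\ep)\qquad\text{if $t_1$ is active and }t_2\ge t_1 .
\end{equation}

Choose $\theta_1$, $R_1$ and $A$ such that $R_0\gamma(\theta_1)>R_1>1/k_A$. If there is no active time in $[t-2\theta_1/\ep,t]$, the integral of $J$ over this interval is at most $C\ep$. Then \eqref{refill} gives $s(t)\ge R_1$ for small $\ep$. It follows that every half-line $(-\infty,t]$ contains an active time, since otherwise the bounded function $Q$ would satisfy $Q'\ge\log(k_AR_1)>0$ on it. By \eqref{growth} and Step 1, the gap which follows an active time has length at most $C/\ep$. Thus there is a constant $\theta_2$ such that, for small $\ep$, every interval of length $\theta_2/\ep$ contains an active time.

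\emph{Step 3: the limiting dynamics.} Suppose that the Proposition is false. After time shifts, we find entire solutions with $\ep\to0$ along which $\sup_\R\Phi(s)$ and $\Phi(s(0))$ converge to the same limit $\Phi^*\in(0,\infty)$. We use $\tau=\theta+M$ as a new time variable. In this variable $\theta,M,s,P$ are uniformly Lipschitz, so they converge locally uniformly along a subsequence. We keep the same letters for the limits. They satisfy
\[
\theta+M=\tau,\qquad dP=(s-1)dM,\qquad ds\le C\,d\theta-c\,dM,\qquad \Phi(s)\le\Phi^*=\Phi(s(0)).
\]
They also have the following properties.
\begin{itemize}
\item[(a)] On an interval where $\theta$ is constant, $s$ is log-convex and $s'\le-c$.
\item[(b)] On an interval where $M$ is constant, $s$ is concave and non-decreasing.
\item[(c)] $P\,d\theta=0$.
\item[(d)] If $\tau_1$ is in the support of $dM$ and $\tau_2\ge\tau_1$, then $\int_{\tau_1}^{\tau_2}\log s\,d\theta\le0$.
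\item[(e)] $M$ is not constant on any half-line $(-\infty,\tau]$.
\end{itemize}

To prove these, we return to the original solutions. For $t\ge t_1$ and $\bar\theta=\ep(t-t_1)$,
\begin{equation}\label{flow}
s(t)=\int_0^\infty h(a+\bar\theta)\,e^{-\int_{t_1}^th(a+\ep(r-t_1))dM(r)}n(t_1,a)da+\int_0^{\bar\theta}h(a)n(t,a)da .
\end{equation}
In case (a), $\bar\theta\to0$, so that $s(t)=\int he^{-h(M(t)-M(t_1))}n(t_1,a)da+o(1)$. This integral is a log-convex function of $M(t)$.

In case (b), let $t_1'<t_1$ correspond to two distinct points of the interval. Then $t_1-t_1'\to\infty$ and $M(t)-M(t_1')\to0$. The last term of \eqref{flow} is at most
\[
\Lambda\ep\int_{t_1}^tf*j\le C\big(M(t)-M(t_1')\big)+C\int_{t_1-t_1'}^\infty F^c ,
\]
which tends to $0$. So $s(t)=\int h(a+\bar\theta)n(t_1,a)da+o(1)$, and this integral is concave and non-decreasing in $\bar\theta$.

For (c), let $[t_1,t_2]$ correspond to a bounded interval of $\tau$. Then
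\[
\int_{t_1}^{t_2}P\,d\theta=\int_0^\infty g^c(a)\Big(\ep^2\int_{t_1-a}^{t_2-a}j\Big)da .
\]
By \eqref{basic}, the term in brackets is bounded, and it is at most $C\ep(a+M(t_2)-M(t_1))$. We conclude by dominated convergence.

Letting $\ep\to0$ and then $A\to\infty$ in \eqref{growth}, we obtain the inequality in (d) whenever $\tau_1$ is a limit point of active times. On a bounded interval of $\tau$ without active times, $M$ increases by $O(\ep)$. So every point of the support of $dM$ is such a limit point, which proves (d).

Finally, suppose that $M$ is constant on a half-line $(-\infty,\tau]$. Then \eqref{refill} gives $s=R_0$ on it. By Step 2, its interior contains a limit point of active times. This contradicts the inequality just proved, and (e) follows.

\emph{Step 4: the amplitude has no positive maximum.} Let $\tau_0$ be any point with $\Phi(s(\tau_0))=\Phi^*$, and let $\tau_1=\inf\{\tau:M(\tau)=M(\tau_0)\}$. By (e), $\tau_1$ is finite. It is a limit from the left of points of the support of $dM$.

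Suppose first that $s(\tau_0)>1$, so that $s(\tau_0)=\max s$. If $\tau_1=\tau_0$, then (d) forces $\theta$ to be constant on a left neighbourhood of $\tau_0$. By (a), this contradicts maximality. Hence $\tau_1<\tau_0$, and (d) gives $\int_{\tau_1}^{\tau_0}\log s\,d\tau\le0$. So $s(\tau_1)<1$, and $s(\tau_*)=1$ for some $\tau_*\in(\tau_1,\tau_0)$. By (b), $s'\log s\le s'(\tau_*)\log s$ on this interval. Since $\Phi'(z)<\log z$ for $z\ne1$,
\[
\Phi(s(\tau_0))-\Phi(s(\tau_1))<\int_{\tau_1}^{\tau_0}s'\log s\,d\tau\le s'(\tau_*)\int_{\tau_1}^{\tau_0}\log s\,d\tau\le0 .
\]
This contradicts $\Phi(s)\le\Phi^*$.

Suppose now that $s(\tau_0)<1$, so that $s(\tau_0)=\min s$. By (b), $s(\tau_1)=s(\tau_0)$. Since $dP=(s-1)dM$, we have $P>0$ on a left neighbourhood of $\tau_1$. Let $(\tau_2,\tau_1)$ be the largest interval of this form on which $P>0$. By (c), $\theta$ is constant there. By (a), $\tau_2$ is finite, so $P(\tau_2)=0$ and $\int_{\tau_2}^{\tau_1}(s-1)d\tau\ge0$. Hence $s(\tau_2)>1$,and $s(\tau_*)=1$ for some $\tau_*\in(\tau_2,\tau_1)$. The function $\varphi=-s'/s$ is positive and non-increasing by (a). Therefore
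\[
\Phi(s(\tau_2))-\Phi(s(\tau_1))=\int_{\tau_2}^{\tau_1}(s-1)\varphi\,d\tau\ge\varphi(\tau_*)\int_{\tau_2}^{\tau_1}(s-1)d\tau\ge0 .
\]
So $\Phi(s(\tau_2))=\Phi^*$ with $s(\tau_2)>1$, which we have just excluded.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm1}}\label{complete}

We need a notation for boundary terms. For two functions of time, we write $H_1\preceq H_2$ if
\[
\limsup_{T\to\infty}\int_{-T}^T(H_1-H_2)dt<\infty ,
\]
and if this upper limit is at most $0$ in the case where $j(t)\to1$ as $|t|\to\infty$. We write $H_1\simeq H_2$ if the relation holds in both directions. The relation $\preceq$ is transitive, and is preserved by sums and by multiplication by positive constants.

We use the following two rules. They apply to any bounded function $H$ which, in the case $j\to1$, has the same limit at $\pm\infty$.
\begin{itemize}
\item[(i)] If $H$ is Lipschitz, then $H'\simeq0$.
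\item[(ii)] $H(\cdot-a)\simeq H$. The boundary term is at most $2|a|\sup|H|$. So this relation may be integrated against any finite measure under which $|a|$ is integrable, even if $H$ depends boundedly on the integration variable.
\end{itemize}
By dominated convergence, all the functions to which we apply these rules are of this type. If $k$ is a signed measure with a finite first moment and total variation $\|k\|$, then (ii) and the Cauchy--Schwarz inequality give
\begin{equation}\label{young}
(k*H)^2\preceq\|k\|^2H^2 .
\end{equation}

The next Lemma will also be used in Section \ref{sec4}. We therefore write $y=g*j$, although here $y=u$. Let
\[
G(t)=\log y(t)-g*\log j(t)=\int_0^\infty g(a)\Phi\Big(\frac{j(t-a)}{y(t)}\Big)da\ge0 .
\]
The metric $d(z,z')=|\log(z/z')|\wedge1$ satisfies $d(z,1)^2\le3\Phi(z)$.

\begin{lemma}\label{gap}
There is a constant $C$, which depends only on $g$, such that
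\[
d(j,y)^2\preceq CG\qquad\text{and}\qquad\int g(a)d(j,j(\cdot-a))^2da\preceq CG .
\]
\end{lemma}

\begin{proof}
For a probability density $k$ on $\R$ with a finite first moment, let $\Omega_k=\int k(a)d(j,j(\cdot-a))^2da$. The triangle inequality and (ii) give $\Omega_{k*k}\preceq4\Omega_k$. Let $k$ be the density of the difference of two independent variables with density $g$. Then
\[
\Omega_k\simeq\iint g(a)g(a')d(j(\cdot-a),j(\cdot-a'))^2da\,da'\le12G .
\]
Fix $A$ with $\int_0^Ag\ge1/2$. Since $k$ is continuous and $k(0)>0$, the density $k^{*2^i}$ is bounded below on $[0,A]$ for some $i$. Hence $\int_0^Ag(a)d(j,j(\cdot-a))^2da\preceq CG$. We now integrate
\[
d(j,y)^2\le2d(j,j(\cdot-a))^2+2d(j(\cdot-a),y)^2
\]
against $g\bone_{[0,A]}$, and obtain the first claim. The second follows from $\Omega_g\le2d(j,y)^2+6G$.
\end{proof}

We also need the classical fact that
\begin{equation}\label{omega}
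\omega_N:=\|g^{*N}-f*g^{*N}\|\to0\quad\text{as }N\to\infty .
\end{equation}
Indeed, $g*g$ dominates a multiple of a uniform density. So, up to a vanishing mass, $g^{*N}$ is a mixture of translates of high convolution powers of that density. These powers are unimodal, with maxima which tend to $0$. Hence they are almost invariant in $L^1$ under any fixed translation.

Put $\tilde s=s-1$, $\tilde\varrho=\varrho-\kappa$, $\tilde w=w-\kappa$, and
\[
\sE=(1+u)\tilde s^2+\tilde\varrho^2+u\tilde w^2 .
\]
Equation \eqref{ds} becomes
\begin{equation}\label{ds2}
\kappa(u-1)=\tilde\varrho-u\tilde w-\ep^{-1}s' .
\end{equation}
The next Lemma shows that the term $x_0^2$, which is due to the currently infected individuals, is negligible.

\begin{lemma}\label{lemx0}
For every $N\ge1$, we have $x_0^2\preceq C(N^2\ep+\omega_N^2)\sE$.
\end{lemma}

\begin{proof}
Since $j-g*j=u\tilde s$, we have $j-1=\sum_{i=0}^Ng^{*i}*(u\tilde s)+g^{*N}*(u-1)$. We insert this in \eqref{x0}, and use \eqref{ds2} together with $F^c*s'=\tilde s-f*\tilde s$. This gives
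\[
-x_0=F^c*\sum_{i=0}^Ng^{*i}*(\ep u\tilde s)+\frac1\kappa F^c*g^{*N}*(\ep\tilde\varrho-\ep u\tilde w)-\frac1\kappa(g^{*N}-f*g^{*N})*\tilde s .
\]
By \eqref{basic}, $(\ep u)^2\le C\ep u$. The result follows from \eqref{young}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\alpha\in(0,1/2)$. By Proposition \ref{damp} and Lemma \ref{lemx0}, for small $\ep$ every entire solution satisfies
\[
|\tilde s|\le\alpha,\qquad x_0^2\preceq\alpha\sE .
\]
Multiplying \eqref{ds2} by $\tilde s^2$ and using (i), we get
\begin{equation}\label{weight}
\pm(u-1)\tilde s^2\preceq C\alpha\sE .
\end{equation}
Next, observe that
\[
(s-1)+\frac u2(1-s^2)=\Phi(s)-\frac u2\tilde s^2+\log s+(u-j).
\]
By (ii), $u-j\simeq0$ and $\log s=\log j-\log u\simeq-G$. Also $\Phi(s)\le(\frac12+\alpha)\tilde s^2$. Hence Lemma \ref{lemV}, rule (i) and \eqref{weight} imply
\begin{equation}\label{diss}
G+\Delta_1+u\Delta_2\preceq C\alpha\sE .
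\end{equation}
On the other hand, Lemma \ref{gap} gives $\tilde s^2\le Cd(j,u)^2\preceq CG$. Together with \eqref{weight} and Lemma \ref{lemmom}, this shows that
\[
\sE\preceq C(G+\Delta_1+u\Delta_2)+C\alpha\sE .
\]
By \eqref{diss}, $\sE\preceq C\alpha\sE$. The constant does not depend on $\alpha$. Choosing $\alpha$ small, we conclude that $\sE\preceq0$.

In particular $\int_\R\sE<\infty$. Since $\inf u>0$ and $\tilde s,\tilde\varrho,\tilde w$ are uniformly continuous, these three functions tend to $0$ at $\pm\infty$. So does $s'$, which is also uniformly continuous. By \eqref{ds2}, $u\to1$, hence $j\to1$. The second part of the definition of $\preceq$ now gives $\sE\equiv0$. Therefore $s\equiv1$, and $u\equiv1$ by \eqref{ds2}. Lemma \ref{reduce} completes the proof.
\end{proof}

\section{The multipatch-multigroup model}\label{sec3}

As in \cite{FPP2}, the population is now divided into $K$ groups and $L$ patches. We call a pair $i=(\ell,k)$ a \emph{class}. Individuals stay in their class, but they may infect members of other classes.

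An infection in class $i$ is described by $(\lambda_i,\eta_i)$. It is followed by an independent period of complete immunity, of length $\zeta_i/\ep$, after which the individual is fully susceptible. We use the notation of Section \ref{sec2} with an index $i$, and we put $\rho_i=\int\bar\lambda_i$ and $g_i=\bar\lambda_i/\rho_i$.

\begin{assumption}\label{A3}
The laws of $(\lambda_i,\eta_i)$ and $\zeta_i$ depend only on the group. Each $(\lambda_i,\eta_i)$ satisfies Assumption \ref{A1}. Each $\zeta_i$ has a density, a finite second moment, and a bounded non-increasing hazard rate.
\end{assumption}

This includes exponential immune periods, and their finite mixtures, which describe a waning rate drawn at random at each infection. It also allows some power law tails.

Let $S_i$ be the susceptible fraction of class $i$, let $\fF_i$ be the force of infection on that class, and let $J_i=S_i\fF_i$. With $U_i(t)=\P(\eta_i+\zeta_i/\ep>t)$, the model is
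\begin{equation}\label{multi}
\begin{split}
\fF_i(t)&=\sum_{i'}\beta_{ii'}\Big(\bar\lambda^0_{i'}(t)+\int_0^t\bar\lambda_{i'}(t-r)J_{i'}(r)dr\Big),\\
S_i(t)&=1-U_i^0(t)-\int_0^tU_i(t-r)J_i(r)dr .
\end{split}
\end{equation}
The contact rates $\beta_{ii'}\ge0$ incorporate the relative sizes of the classes. The function $U_i^0(t)$ is the fraction of class $i$ which has not yet been susceptible by time $t$. We assume that it is non-increasing and tends to $0$, and that $0\le\bar\lambda_i^0\le\lambda^*U_i^0$.

As long as a solution exists, it satisfies $dS_i\ge-\fF_iS_i\,dt$, hence $0\le S_i\le1$ and $\fF_i\le\lambda^*\sum_{i'}\beta_{ii'}$. So Picard iteration gives a unique global solution. We let $R_0$ be the spectral radius of the matrix $(\beta_{ii'}\rho_{i'})$.

An endemic equilibrium is a positive solution of
\begin{equation}\label{eqmulti}
\fF_i^*=\sum_{i'}\beta_{ii'}\rho_{i'}J_{i'}^*,\qquad J_i^*=S_i^*\fF_i^*,\qquad S_i^*=\frac1{1+(m_i+\E[\zeta_i]/\ep)\fF_i^*}.
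\end{equation}
This is a fixed point equation for a bounded increasing continuous map of $\fF^*$. If $\beta$ is irreducible and $R_0>1$, a small multiple of the Perron vector is a subsolution, so an endemic equilibrium exists.

\begin{theorem}\label{thm2}
Let Assumption \ref{A3} hold and let $\beta^*>0$. There exists $\ep_0>0$, which depends only on $\beta^*$, $\lambda^*$ and the laws attached to the $K$ groups, with the following property. Let $\ep\le\ep_0$, let $L$ be arbitrary, and let $\beta$ be any irreducible matrix with $\max_i\sum_{i'}\beta_{ii'}\le\beta^*$ and $R_0>1$. Then the endemic equilibrium is unique. If $\min_iS_i(0)>0$ and $\sum_i\int_0^\infty\bar\lambda_i^0>0$, then for all $i$,
\[
(S_i(t),\fF_i(t))\to(S_i^*,\fF_i^*)\quad\text{as }t\to\infty .
\]
\end{theorem}

\section{Proof of Theorem \ref{thm2}}\label{sec4}

\subsection{The equations for one class}

Lemma \ref{persist} applies to \eqref{multi}. As in Lemma \ref{reduce}, it suffices to fix an endemic equilibrium and to show that it is the only entire solution with $\inf_{i,t}J_i(t)>0$.

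We fix such a solution and a class, and we drop the index $i$. We take $\ep\le1$. The constants $c,C$ now depend only on the quantities listed in the Theorem. The relation $\preceq$ is defined as in Section \ref{complete}, where the special case is now that $J_i(t)\to J_i^*$ as $|t|\to\infty$ for every $i$.

Let $q$ and $H^c$ be the density and the survival function of $\zeta$, and put $\delta=1/\E[\zeta]$. The infected and the immune fractions are
\[
I=F^c*J,\qquad R=H^c(\ep\,\cdot)*f*J,\qquad S+I+R=1 .
\]
A theorem of Brown \cite{Brown} states that the renewal function of a law with a non-increasing hazard rate is concave. Thus the renewal density $v=\sum_{k\ge1}q^{*k}$ is non-increasing, with $v(0+)=\bar q:=q(0+)$ and $v(\infty)=\delta$. The measure $\nu=-dv$ is non-negative and has mass $\bar q-\delta$. Its first moment $\int(v-\delta)$ is finite, because $\E[\zeta^2]<\infty$.

Differentiating the identity $v*H^c=1-H^c$ gives $q=\bar qH^c-\nu*H^c$. Let $\nu_\ep$ be the image of $\nu$ under $a\mapsto a/\ep$, and define $\sT H=\bar qH-\nu_\ep*H$. The flux of individuals who lose their immunity is then $\ep\sT R$, and
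\begin{equation}\label{dS}
S'=\ep\sT R-J,\qquad 0\le\sT R\le\bar qR .
\end{equation}
At equilibrium, $J^*=\ep\delta R^*$ and $I^*=mJ^*$. Hence $1-S^*\le CR^*$. By \eqref{eqmulti} we also have $\fF^*\le C\ep$, and so $S^*\ge c$.

We write $\tilde S=S-S^*$, and we define $\tilde I$ and $\tilde J$ in the same way. Then
\begin{equation}\label{Jt}
\tilde J=-S'-\ep\sT\tilde S-\ep\sT\tilde I .
\end{equation}
As before, $s=S/S^*$, $u=\fF/\fF^*$, $j=us$, $y=g*j$ and $G=\log y-g*\log j$. In general $u\neq y$.

\subsection{An estimate for the infected fraction}

\begin{lemma}\label{lemI}
For every $\alpha>0$ and all small enough $\ep$, we have $\tilde I^2\preceq\alpha(\tilde S^2+R^*G)$.
\end{lemma}

\begin{proof}
Let $\vartheta=\sqrt\ep R^*$. We first show that for each fixed $c_1>0$ and small $\ep$,
\begin{equation}\label{large}
I^2\bone_{I>c_1\vartheta}\preceq C\sqrt\ep\,\tilde S^2 .
\end{equation}
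Let $\psi(z)=(|z-S^*|-c_1\vartheta/8)^+$. By \eqref{dS}, rule (i) and $R\le C(R^*+|\tilde S|)$,
\[
J\psi(S)\simeq\ep\psi(S)\sT R\le C\sqrt\ep\,\tilde S^2 .
\]
Since $J\ge(-S')^+$, we have for every $a\ge0$
\[
\int_{t-a}^tJ\psi(S)dr\ge\frac14\Big(\big(S(t-a)-S(t)-c_1\vartheta/4\big)^+\Big)^2 .
\]
We integrate against $f(da)$ and use Jensen's inequality, to get
\[
\big((f*S-S-c_1\vartheta/4)^+\big)^2\le4F^c*(J\psi(S))\preceq C\sqrt\ep\,\tilde S^2 .
\]
Moreover $I=f*S-S+\ep F^c*\sT R$ by \eqref{dS}. For small $\ep$, the last term is at most $c_1\vartheta/4+C\ep F^c*|\tilde S|$. So on $\{I>c_1\vartheta\}$,
\[
I/2\le(f*S-S-c_1\vartheta/4)^++C\ep F^c*|\tilde S| ,
\]
and \eqref{large} follows.

Now let $J^\flat=J\wedge\vartheta$ and $J^\sharp=J-J^\flat$. We have $|J^\flat(t)-J^\flat(t')|\le\vartheta\,d(j(t),j(t'))$. Hence Lemma \ref{gap} gives
\begin{equation}\label{flat}
(J^\flat-g*J^\flat)^2\preceq C\vartheta^2G .
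\end{equation}
Where $g*J\le\vartheta/2$, we have $g*J^\sharp\le4\vartheta G$, because $z\le7\Phi(z)$ for $z\ge2$. Elsewhere we use $g*J^\sharp\le g*J\le CI$. Therefore
\[
\vartheta J^\sharp\simeq\vartheta\,g*J^\sharp\le4\vartheta^2G+CI^2\bone_{I>c\vartheta}.
\]
Since $F^c*J^\sharp\le I$, it follows from this and \eqref{large} that
\begin{equation}\label{sharp}
(F^c*J^\sharp)^2\le\vartheta F^c*J^\sharp+I^2\bone_{I>\vartheta}\preceq C\vartheta^2G+C\sqrt\ep\,\tilde S^2 .
\end{equation}

Finally, we write $\tilde J=(J-g^{*N}*J)+g^{*N}*\tilde J$ and use \eqref{Jt} in the last term. This gives
\begin{align*}
\tilde I={}&F^c*\sum_{k=0}^{N-1}g^{*k}*(J^\flat-g*J^\flat)+F^c*J^\sharp-g^{*N}*F^c*J^\sharp\\
&-(g^{*N}-f*g^{*N})*\tilde S-\ep F^c*g^{*N}*\sT(\tilde S+\tilde I).
\end{align*}
By \eqref{young}, \eqref{flat} and \eqref{sharp},
\[
\tilde I^2\preceq CN^2\ep R^*G+C(\sqrt\ep+\omega_N^2)\tilde S^2+C\ep^2\tilde I^2 .
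\]
We choose $N$ large, using \eqref{omega}, and then $\ep$ small.
\end{proof}

\subsection{An inequality between received and delivered infectivity}

\begin{prop}\label{node}
For all small enough $\ep$, we have $\frac12G+\frac14\tilde S^2\preceq\Phi(u)-\Phi(y)$.
\end{prop}

\begin{proof}
Let $\phi=-\log s$ and $\Psi=-\phi\tilde S=S^*\phi(1-e^{-\phi})$. Since $S,S^*\le1$, we have $\Psi\ge\tilde S^2$. By (ii), $\Phi(j)-\Phi(y)\simeq G$. Moreover
\[
\Phi(u)-\Phi(j)=j(1/s-1)+\log s\ge(j-1)\phi .
\]
By \eqref{Jt} and (i),
\begin{equation}\label{mult}
\delta R^*(j-1)\phi\simeq-\phi\sT\tilde S-\phi\sT\tilde I .
\end{equation}

Let $\Xi$ be a primitive of $z\mapsto\log(z/S^*)$. This function is convex, so
\begin{align*}
-\phi\sT\tilde S&=\delta\Psi+\int\Xi'(S)\big(S-S(\cdot-a)\big)\nu_\ep(da)\\
&\ge\delta\Psi+\int\big(\Xi(S)-\Xi(S(\cdot-a))\big)\nu_\ep(da)\simeq\delta\Psi .
\end{align*}

We now bound $\phi\sT\tilde I$. Let $\bar\fF=\lambda^*\beta^*$. Since $S'\ge-\bar\fF S$,
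\[
I(t)\le\bar\fF\int_0^\infty F^c(a)\big(1\wedge e^{\bar\fF a}S(t)\big)da ,
\]
and the right hand side tends to $0$ with $S(t)$. Also $\sT\tilde I\le\bar qI$. Recalling that $S^*\ge c$, we can therefore choose a constant $A$ such that $\phi\sT\tilde I\le\frac\delta2\Psi$ on $\{\phi>A\}$. On $\{\phi\le A\}$ we have $\phi^2\le C\Psi$, and so $\phi\sT\tilde I\le\frac\delta2\Psi+C(\sT\tilde I)^2$.

By \eqref{young} and Lemma \ref{lemI}, it follows from \eqref{mult} that
\[
G+\frac1{R^*}\Big(\frac12\tilde S^2-C\alpha(\tilde S^2+R^*G)\Big)\preceq\Phi(u)-\Phi(y).
\]
We take $C\alpha\le1/4$ and use $R^*\le1$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm2}}

By \eqref{eqmulti}, the numbers $p_{ii'}=\beta_{ii'}\rho_{i'}J_{i'}^*/\fF_i^*$ form an irreducible stochastic matrix. Let $\pi$ be its invariant probability. By \eqref{multi}, $u_i=\sum_{i'}p_{ii'}y_{i'}$. The convexity of $\Phi$ gives $\sum_i\pi_i\Phi(u_i)\le\sum_i\pi_i\Phi(y_i)$. Hence Proposition \ref{node} and Lemma \ref{lemI} show that
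\[
G_i+\tilde S_i^2+\tilde I_i^2\preceq0\qquad\text{for every }i .
\]
The functions $\tilde S_i$, $\tilde I_i$ and $S_i'$ are uniformly continuous, so they tend to $0$ at $\pm\infty$. By \eqref{Jt}, so does $\tilde J_i$. The second part of the definition of $\preceq$ then gives $\tilde S_i\equiv\tilde I_i\equiv0$, and therefore $\tilde J_i\equiv0$. The entire solution is the equilibrium. \qed

\section{Appendix}

\subsection{Persistence}

Let $B(a)$, $a\ge0$, be a square matrix of non-negative, bounded, integrable functions such that $\int B$ is non-zero and irreducible. We write $|\cdot|$ for the sum of the entries.

\begin{lemma}\label{spread}
There is $t_0>0$ with the following property. For all $\sigma,A>0$ there is $c_A>0$, which depends only on $B,\sigma,A$, such that every non-negative vector function on $\R$ with $J\ge\sigma B*J$ satisfies
\[
\min_iJ_i(t)\ge c_A\int_{t-t_0-A}^{t-t_0}|J(r)|dr\qquad\text{for all }t .
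\]
\end{lemma}

\begin{proof}
By iteration, $J\ge\mathcal K*J$, where $\mathcal K=\sum_{k\ge2}2^{-k}\sigma^kB^{*k}$. Each term of this series is continuous. So $\mathcal K$ is lower semicontinuous, and the sets $O_{ii'}=\{\mathcal K_{ii'}>0\}$ are open. They do not depend on $\sigma$. They are non-empty by irreducibility, and $O_{ii}+O_{ii'}\subset O_{ii'}$. A non-empty open additive semigroup in $(0,\infty)$ contains a half-line. Hence all the entries of $\mathcal K$ are positive on some $[t_0,\infty)$, and bounded below on $[t_0,t_0+A]$.
\end{proof}

\begin{lemma}\label{persist}
Assume that $\int B$ has spectral radius greater than $1$. On $[0,\infty)$, let $J_i=\fS_i\fF_i$ and $\fF=\fF^0+B*J$, where $J=0$ on $(-\infty,0)$. Suppose that:
\begin{itemize}
\item $\fF^0\ge0$ tends to $0$ at infinity and is not a.e.\ zero;
\item $0\le\fF_i\le\bar\fF$ for a constant $\bar\fF$, $0<\fS_i\le1$, and $e^{\bar\fF t}\fS_i(t)$ is non-decreasing;
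\item for every $\alpha>0$ there is $T$ such that $1-\fS_i(t)\le\alpha+\int_{t-T}^tJ_i$ for all $i$ and all $t\ge T$.
\end{itemize}
Then $\liminf_{t\to\infty}J_i(t)>0$ for every $i$.
\end{lemma}

\begin{proof}
We have $\int_{t-T}^tJ_i\le T\bar\fF e^{\bar\fF T}\fS_i(t)$. The third hypothesis with $\alpha=1/2$ then shows that $\sigma=\inf_{i,t}\fS_i(t)>0$. So Lemma \ref{spread} applies.

Let $e$ be a Perron vector of $\int B$. Choose $\alpha$ and $A$ such that $(1-2\alpha)\int_{1/A}^AB(a)e\,da\ge e$, and let $T$ correspond to $\alpha$. For $A'\ge T$ and $r\in[t-t_0,t]$,
\[
|J(r)|\le|\fF^0(r)|+C\int_{A'}^\infty|B|+C\int_{t-t_0-A'}^{t-t_0}|J|+C\int_{t-t_0}^r|J| .
\]
By Gronwall's Lemma, there are $A'$ and $\alpha'>0$ such that, for large $t$, the inequality $\int_{t-t_0-A'}^{t-t_0}|J|\le\alpha'$ implies $\int_{t-T}^t|J|\le\alpha$. Hence for every large $t$,
\[
\text{either}\quad\min_iJ_i(t)\ge c_{A'}\alpha',\qquad\text{or}\quad J(t)\ge(1-2\alpha)\int_{1/A}^AB(a)J(t-a)da .
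\]
Since $J$ is not a.e.\ zero, Lemma \ref{spread} shows that on a sufficiently late interval of length $A$ we have $J\ge ce$ for some $c>0$. We may assume that $c|e|\le c_{A'}\alpha'$. By induction on intervals of length $1/A$, the bound $J\ge ce$ holds at all later times.
\end{proof}

\subsection{Periodic solutions}

\begin{proof}[Proof of Proposition \ref{periodic}]
We prescribe $\fF$, solve for $J$, and then choose $\lambda$. Let
\[
\omega=\frac{15\pi}4,\qquad c_0=\frac{\omega}{2\sin(\pi/8)},\qquad \fF(t)=c_0(1+\alpha\cos\omega t),\quad 0<\alpha\le\frac12 .
\]
We work in the space of continuous functions of period $T=2\pi/\omega=8/15$. Define
\[
\sU_\ep J(t)=\int_{-\infty}^t\big(1-\gamma(\ep(t-r-1))\big)\Pi(r+1,t)J(r)dr,\qquad \sU J(t)=\int_{t-1}^tJ(r)dr ,
\]
with $\Pi$ as for entire solutions. By dominated convergence, $\sU_\ep\to\sU$ in operator norm as $\ep\to\infty$.

The compact operator $\sU$ multiplies $e^{ik\omega t}$ by $1$ if $k=0$, and by $(1-e^{-ik\omega})/(ik\omega)$ otherwise. The latter number is zero or not real, so $1+c_0\sU$ is invertible. The multiplier of $1+c_0\sU$ for $k=1$ is $\chi=1-e^{i\pi/8}$, and $|\chi|=2\sin(\pi/16)<1/2$.

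For small $\alpha$ and large $\ep$, the equation $J=\fF(1-\sU_\ep J)$ therefore has a periodic solution close to $c_0/(1+c_0)$. Let $J_0$ and $J_1$ be its Fourier coefficients of order $0$ and $1$. When $\sU_\ep$ is replaced by $\sU$, an expansion in $\alpha$ gives $J_1/J_0=\alpha/(2\chi)+O(\alpha^2)$. So we can fix $\alpha$ such that, for all large $\ep$, the numbers $A_0=c_0/J_0$ and $A_1=c_0\alpha/(2J_1)$ satisfy $2|A_1|<A_0$ and $A_0>1$. The function
\[
\lambda(a)=T^{-1}\big(A_0+2\operatorname{Re}(A_1e^{i\omega a})\big)\bone_{1-T\le a<1}
\]
is non-negative. It satisfies $R_0=A_0>1$ and $\lambda*J=\fF$.

It remains to check \eqref{eqS} and \eqref{mass}. The periodic function $\mathcal N(t)=\int_{-\infty}^t\Pi(r+1,t)J(r)dr$ satisfies
\[
\mathcal N'=J-\fF(\mathcal N-\sU_\ep J)=\fF(1-\mathcal N).
\]
Hence $\mathcal N\equiv1$, which is \eqref{mass}. Then $\fS:=J/\fF=\mathcal N-\sU_\ep J$ satisfies \eqref{eqS}. We have constructed a periodic entire solution. The state of the population at time $0$ provides the required law of $(\lambda_0,\eta_0)$.
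\end{proof}

\end{document}
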